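# Products by the hyperplane class on complete intersections

Claude

*Autonomous unpublished manuscript*

## Introduction

The Chow ring $CH(X)$ of a complex projective manifold, taken here with rational coefficients, is usually enormous, but its multiplication tends to be very degenerate. If $X$ is a hypersurface with hyperplane class $h$, the self-intersection formula shows that $h\cdot\alpha$ is a multiple of a power of $h$ for every cycle $\alpha$. On a cubic hypersurface the same holds for any product of two cycles of positive codimension [Di]. On a general Calabi–Yau hypersurface [V] or Calabi–Yau complete intersection [F] it holds when such a product is a $0$-cycle, in analogy with K3 surfaces [B-V].

For a complete intersection of codimension $r$ the self-intersection formula only controls $h^r\cdot\alpha$. One might expect $h$ itself to behave as on a hypersurface, since it does so in cohomology. This question is studied in [M], for homologically trivial cycles on the general members of certain families. Unexpected products have been found among the $0$-cycles of surfaces of general type ([F], [O]), but to my knowledge none was known on a Fano or Calabi–Yau complete intersection. I show here that the expectation fails for the simplest cycle available, and determine exactly when.

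**Theorem.** — *Let $X\subset\mathbf P^{n+r}$ be a complete intersection of degree $(d_1,\dots,d_r)$, with $2\le d_1\le\dots\le d_r$, and of even dimension $n=2s\ge4$. Assume that $X$ is very general among those which contain a linear space $\Lambda$ of dimension $s$. Then $h\cdot[\Lambda]$ is proportional to $h^{s+1}$ in $CH^{s+1}(X)$ if and only if the degree of $X$ is of the form*
$$(e),\qquad (2,e)\qquad\text{or}\qquad(2,2,2).$$
*In all other cases, $h\cdot\alpha\notin\mathbf Q\,h^{s+1}$ for every cycle $\alpha$ homologous to $\Lambda$.*

As in [N] and [G-G], the cycle is detected by its cohomology class in a family. A relation on the generic fibre would have to come from a divisor in the parameter space. We exclude the discriminant by a direct computation, and the other divisors by showing that the Noether–Lefschetz loci of the family have codimension at least $2$.

There are two consequences. First, in every even dimension $\ge4$ there are Fano and Calabi–Yau complete intersections whose Chow ring has no splitting in the sense of Beauville [B]. Second, in every dimension $\ge3$ there are complete intersections carrying a *homologically trivial* cycle $\alpha$ with $h\cdot\alpha\neq0$.

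## 1. Cohomology classes in a family

All Chow, homology and cohomology groups have rational coefficients. For a complex variety $Z$, possibly singular or reducible, let $\overline H_k(Z)$ be the lowest weight part $W_{-k}$ of the Borel–Moore homology group $H_k^{BM}(Z)$. The following facts are standard ([De]; [J], §7).

(1.1) The group $\overline H_k(Z)$ is a polarizable Hodge structure, and contains the classes of algebraic cycles. If $\dim Z\le\nu$, then $\overline H_{2\nu}(Z)$ is spanned by the $\nu$-dimensional components of $Z$. If $Z$ is smooth, Poincaré duality identifies $\overline H_*(Z)$ with the lowest weight part of the cohomology. Pull-back to a vector bundle over $Z$ is an isomorphism.

(1.2) If $Z'\subset Z$ is closed, the sequence $\overline H_k(Z')\to\overline H_k(Z)\to\overline H_k(Z\smallsetminus Z')\to0$ is exact.

(1.3) A proper surjective morphism $Z'\to Z$ induces a surjection $\overline H_k(Z')\to\overline H_k(Z)$.

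(1.4) A Hodge class in the image of a morphism of polarizable Hodge structures is the image of a Hodge class.

Let $\pi:\mathcal X\to U$ be a smooth family of complete intersections of dimension $n=2s$ in a fixed projective space, with $U$ smooth. I write $\mathcal X_T$ for its pull-back by a map $T\to U$. A tangent vector $g$ at $b\in U$ gives the derivative of the period map
$$\nabla_g:H^{s+1,s-1}(X_b)\longrightarrow H^{s,s}(X_b).$$
Call a class $\gamma\in H^{s,s}(X_b)$ *stationary along* a subspace $K\subset T_bU$ if it is orthogonal to the image of $\nabla_g$ for all $g\in K$. This happens when the flat transport of $\gamma$ stays of type $(s,s)$ on a submanifold with tangent space $K$, as one sees by differentiating the relation $\gamma\perp F^{s+1}$.

**Proposition 1.** — *Let $U$ be a Zariski open subset of an affine space, and let $c\in H^{2s+2}(\mathcal X)$ be the class of an algebraic cycle. Assume:*

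(i) *$c\ne0$;*

(ii) *there is a class $\lambda\in H^{2s}(\mathcal X)$ such that, for every $b\in U$, each Hodge class in $H^{2s}(X_b)$ which is stationary along a hyperplane of $T_bU$ is a linear combination of $h^s$ and $\lambda|_{X_b}$.*

*Then $c$ has nonzero restriction to $\mathcal X_{U'}$ for every nonempty Zariski open subset $U'\subset U$.*

Suppose that $c$ vanishes on $\mathcal X_{U'}$. After shrinking $U'$ we may assume that $D=U\smallsetminus U'$ is a divisor. Let $\widetilde D$ be the disjoint union of desingularizations of its components, and let $j:\mathcal X_{\widetilde D}\to\mathcal X$ be the natural map. By (1.1)–(1.4) we have $c=j_*z$ for a Hodge class $z\in W_{2s}H^{2s}(\mathcal X_{\widetilde D})$.

Consider one component of $\widetilde D$. The restrictions of $z$ to the fibres form a flat family of Hodge classes. At a general point of the component this class is therefore stationary along the tangent hyperplane to $D$. By (ii) there are rational numbers $a,a'$ such that $z-ah^s-a'\lambda$ vanishes on the fibres.

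For $q<2s$, the local system $R^q\pi_*\mathbf Q$ is zero if $q$ is odd, and is spanned by $h^{q/2}$ if $q$ is even. The Leray spectral sequence then gives, over our component,
$$z=ah^s+a'\lambda+\sum_{i<s}h^i\,\pi^*\beta'_i$$
for some cohomology classes $\beta'_i$ on the base.

Every algebraic cycle of positive codimension on $U$ has class zero. This applies to the components of $D$, so $j_*$ kills the first two terms by the projection formula. Hence
$$c=\sum_{i<s}h^i\,\pi^*\beta_i,\qquad \beta_i\in H^{2(s+1-i)}(U).$$
By (i) there is a largest $i$ with $\beta_i\ne0$. Then $\pi_*(h^{n-i}c)=d\,\beta_i$, where $d$ is the degree of the fibres. But $\pi_*(h^{n-i}c)$ is the class of an algebraic cycle of positive codimension on $U$, so it is zero. This is a contradiction. ∎

## 2. Complete intersections containing a linear space

Put $\mathbf P=\mathbf P^{N}$ with $N=2s+r$ and $s\ge2$, and let $E=\bigoplus\mathcal O_{\mathbf P}(d_i)$. Let $\Lambda\subset\mathbf P$ be a coordinate subspace of dimension $s$. Denote by $V$ the space of linear forms, and by $L\subset V$ the subspace of those vanishing on $\Lambda$.

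Let $B$ be the space of sections $f=(f_1,\dots,f_r)$ of $E$ vanishing on $\Lambda$, and let $\mathcal X\subset B\times\mathbf P$ be the universal zero locus. Let $U\subset B$ be the open set of sections transversal to zero. In the Theorem, "very general" can be taken to mean that the coordinates of $f\in B$ are algebraically independent over $\mathbf Q$. The variety $X$ is then obtained by extension of scalars from the generic fibre $X_k$, where $k=\mathbf Q(B)$.

The complement of $B\times\Lambda$ in $\mathcal X$ is a vector bundle over $\mathbf P\smallsetminus\Lambda$. In particular $\iota:\mathcal X\hookrightarrow B\times\mathbf P$ is a regular embedding of codimension $r$. The localization sequence also gives, as in [F-L-V]:

(2.1) *The group $CH(X_k)$ is spanned by the classes $h^i$ and $h^i\cdot[\Lambda]$.*

Put $d=d_1\cdots d_r$ and $\Lambda_0=[\Lambda]-\frac1d h^s$. The cohomology class of $\Lambda_0$ is primitive. Its square $\Lambda^2-\frac1d$ is nonzero, because $\Lambda^2$ is an integer.

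Let $\sigma=\sum(d_i-1)$. The degree of $X$ is *not* one of the three exceptions if and only if
$$\sigma\ge4\qquad\text{and}\qquad\sigma\ge d_j+1\ \text{ for all }j.\tag{2.2}$$
We assume (2.2) until further notice. Thus either $r\ge3$, or $r=2$ and $d_1,d_2\ge3$.

**Proposition 2.** — *For every nonempty Zariski open subset $U'\subset U$, the classes $h^{s+1}$ and $h\cdot[U'\times\Lambda]$ are linearly independent in $H^{2s+2}(\mathcal X_{U'})$.*

We apply Proposition 1 to the family $\mathcal X_U$, with $\lambda=[U\times\Lambda]$ and $c$ a nontrivial combination of the two classes.

**Condition (i).** Put $\nu=\dim B+s-1$. Our two classes come from $\overline H_{2\nu}(\mathcal X)$. The variety $\mathbf P\smallsetminus\Lambda$ is a vector bundle over $\mathbf P^{s+r-1}$, so it has no odd cohomology, and we have an exact sequence
$$0\to H_{2s-2}(\Lambda)\to H^{BM}_{2\nu}(\mathcal X)\to H^{2s+2}(\mathbf P^{s+r-1}).$$
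The class $h\cdot[B\times\Lambda]$ spans the first group. Since $r\ge2$, the class $h^{s+1}$ has nonzero image in the last one. So the two classes are independent on $\mathcal X$, and it is enough to prove that $\overline H_{2\nu}(\mathcal X)\to\overline H_{2\nu}(\mathcal X_U)$ is injective.

Let $T\to\mathbf P$ be the projective bundle of pairs $t=(p,a)$, where $a$ is a nonzero linear form on $E_p$ taken up to a scalar. Put
$$I=\{(f,t)\in B\times T\mid f(p)=0,\ a\circ df(p)=0\}.$$
The projection $I\to B$ is proper, with image $B\smallsetminus U$. By (1.2) and (1.3), we must show that the push-forward
$$\overline H_{2\nu}(\mathcal X_I)\longrightarrow\overline H_{2\nu}(\mathcal X)\tag{2.3}$$
is zero.

Write $T=T_1\sqcup T_2$ and $I=I_1\sqcup I_2$, according as $p\notin\Lambda$ or $p\in\Lambda$. If $p\notin\Lambda$, the space $B$ generates the $1$-jets of $E$ at $p$. So $t$ imposes $N+r$ independent linear conditions on $f$, while $\dim T_1=N+r-1$. If $p\in\Lambda$, then $t$ imposes $s+r$ independent conditions, while $\dim T_2=s+r-1$. Hence each $I_\epsilon$ ($\epsilon=1,2$) is a vector bundle over $T_\epsilon$, of total dimension $\dim B-1$. This shows in passing that $U$ is not empty.

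The points of $\mathcal X_{I_\epsilon}$ are triples $(f,t,x)$ with $f(x)=0$. Let $Z_\epsilon\subset\mathcal X_{I_\epsilon}$ be the closed subset where $x$ lies in the linear span $\langle p,\Lambda\rangle$, and let $Z'_\epsilon$ be its complement. By (1.2), it suffices to span $\overline H_{2\nu}$ of each of these four pieces by cycles which extend to cycles on $\mathcal X_{\overline{I}_\epsilon}$ with zero image in $CH(\mathcal X)$.

*The pieces $Z'_\epsilon$.* If $x\notin\langle p,\Lambda\rangle$, choose $u\in L$ with $u(p)=0$ and $u(x)\ne0$. For all constants $c_i$ the section $(c_iu^{d_i})$ satisfies the conditions imposed by $t$, and these sections take all values at $x$. Therefore $Z'_\epsilon$ is a vector bundle over an open subset of $T_\epsilon\times\mathbf P$, cut out transversally in $I_\epsilon\times\mathbf P$ by the equation $f(x)=0$.

Both $T$ and $T_2$ are projective bundles over projective spaces. It follows that $\overline H_*(Z'_\epsilon)$ is spanned by the pull-backs of the classes $h^i\cap[W\times\mathbf P]$, with $W$ a subvariety of $T_\epsilon$. Let $I_W$ be the closure in $I$ of the inverse image of $W$. Such a pull-back is the restriction of the cycle
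$$h^i\cap\iota^![I_W\times\mathbf P],$$
where $\iota^!$ is the refined Gysin map. This map commutes with proper push-forward ([Ful], Theorem 6.2). The image of $[I_W]$ in $CH(B)$ is zero, since $\dim I_W<\dim B$. So our cycle has zero image in $CH(\mathcal X)$.

*The pieces $Z_\epsilon$.* We have $Z_2=I_2\times\Lambda$. To describe $Z_1$, let $p\notin\Lambda$, and let $x\in\langle p,\Lambda\rangle$ lie outside $\Lambda\cup\{p\}$. Choose $u\in L$ with $u(p)\ne0$, so that also $u(x)\ne0$. Choose $v\in V$ with $v(p)=0$ and $v(x)\ne0$.

The point $t$ imposes a single condition on the sections $(c_iu^{d_i-1}v)$. If all $d_i$ are $\ge3$, it imposes none on the sections $(c_iu^{d_i-2}v^2)$. Under (2.2), the equation $f(x)=0$ therefore imposes at least two conditions on the fibre of $I_1$ at $t$. The corresponding part of $Z_1$ has dimension at most
$$\dim I_1+(s+1)-2=\nu-1.$$
The part where $x=p$ has dimension $\dim I_1<\nu$.

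Thus in both cases $\overline H_{2\nu}(Z_\epsilon)$ is spanned by $[I_\epsilon\times\Lambda]$. The closure of this cycle has zero image already in $CH(B\times\Lambda)$. So (2.3) is zero, and condition (i) holds.

**Condition (ii).** This is an explicit Noether–Lefschetz statement, in the spirit of [G].

**Lemma.** — *Let $f\in U$, let $X$ be its zero locus, and let $K\subset B$ be a hyperplane. A class $\gamma\in H^{s,s}(X)$ which is stationary along $K$ is a linear combination of $h^s$ and $[\Lambda]$.*

We use the Jacobian ring of $X$. Let $A=\mathbf C[x_0,\dots,x_N,y_1,\dots,y_r]$. Let $A_{m,q}$ be spanned by the monomials $y^\mu x^\beta$ with $|\mu|=q$ and $|\beta|=m+\sum\mu_id_i$. Put $F=\sum y_if_i$, and let $J\subset A$ be the ideal generated by the $f_j$ and the $\partial F/\partial x_l$. Put $\kappa=\sigma-2s-1$, so that $\omega_X=\mathcal O_X(\kappa)$. By [T] and [K], there are isomorphisms
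$$H^{n-q,q}(X)_{\rm prim}\cong(A/J)_{\kappa,q},$$
under which $\nabla_g$ becomes multiplication by $\sum y_ig_i$, up to a nonzero constant. We accordingly identify $B$ with $L\cdot A_{-1,1}\subset A_{0,1}$.

Every monomial of $A_{\kappa,s-1}$ has degree at least $\kappa+2(s-1)=\sigma-3\ge1$ in $x$. Consequently
$$A_{\kappa,s-1}=V\cdot A_{\kappa-1,s-1},\qquad A_{\kappa-1,s}=A_{-1,1}\cdot A_{\kappa,s-1}.\tag{2.4}$$
Intersection with $\gamma$ defines a linear form $\psi$ on $A_{\kappa,s}$, which vanishes on $J_{\kappa,s}$ and on $K\cdot A_{\kappa,s-1}$.

*We first show that $\psi$ vanishes on $B\cdot A_{\kappa,s-1}$.* Suppose that it does not. Since $K$ is a hyperplane, there are nonzero linear forms $\varphi$ on $B$ and $\chi$ on $A_{\kappa,s-1}$ such that
$$\psi(g\eta)=\varphi(g)\,\chi(\eta).$$
We will produce from them a singular point of $X$.

Put $B'=L\cdot A_{-2,1}$, so that $B=V\cdot B'$. For $\ell,v\in V$, $g'\in B'$ and $\eta'\in A_{\kappa-1,s-1}$ we have
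$$\varphi(\ell g')\,\chi(v\eta')=\varphi(vg')\,\chi(\ell\eta').\tag{2.5}$$
By (2.4) we can choose $\eta'$ so that the form $\ell\mapsto\chi(\ell\eta')$ is nonzero. This form is the evaluation at a nonzero vector $p\in\mathbf C^{N+1}$. Fix $v\in V$ with $v(p)=1$. Then (2.5) gives
$$\varphi(\ell g')=\ell(p)\,\varphi(vg')\qquad\text{for all }\ell,\ g'.\tag{2.6}$$
In particular $\varphi(vg')\ne0$ for some $g'$. Using (2.5) again we get $\chi(\ell\eta')=\ell(p)\chi(v\eta')$ for all $\ell$ and $\eta'$. Hence
$$\chi(\eta)=\overline\chi\big(\eta(p,y)\big)$$
for a nonzero linear form $\overline\chi$ on the polynomials of degree $s-1$ in $y$.

For $u\in L$ put $\varphi_i(u)=\varphi(y_i\,u\,v^{d_i-1})$. Repeated use of (2.6) gives $\varphi(y_i\,u\,w)=w(p)\,\varphi_i(u)$ for every form $w(x)$ of degree $d_i-1$. So the vector $a=(\varphi_1(u_0),\dots,\varphi_r(u_0))$ is nonzero for some $u_0\in L$.

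Let $M$ be a monomial of degree $s-2$ in $y$. Multiply $u\,y_iy_jM$ by the power of $v$ which brings it into $A_{\kappa,s}$, and evaluate $\psi$ on it in two ways. We obtain
$$\varphi_i(u)\,\overline\chi(y_jM)=\varphi_j(u)\,\overline\chi(y_iM).$$
For $u=u_0$ this says that $\overline\chi$ is a multiple of the evaluation at $a$. For arbitrary $u$ it then says that the vector $(\varphi_i(u))$ is proportional to $a$. In view of (2.4), there is therefore a nonzero linear form $\theta$ on $L$ such that
$$\psi(uG)=\theta(u)\,G(p,a)\qquad\text{for }u\in L,\ G\in A_{\kappa-1,s}.\tag{2.7}$$

Choose $i$ with $a_i\ne0$. Take $G=\frac{\partial F}{\partial x_l}\,y_i^{s-1}v^{(s-1)d_i+\kappa}$, which lies in $J$. Then (2.7) shows that $\frac{\partial F}{\partial x_l}(p,a)=0$ for all $l$, that is, $\sum a_j\,df_j(p)=0$.

It remains to see that $p$ lies on $X$. This is clear if $p\in\Lambda$, so assume $p\notin\Lambda$. Applying (2.7) to $uu'\,y_i^sv^{sd_i+\kappa-2}$ gives $\theta(u)u'(p)=\theta(u')u(p)$ for $u,u'\in L$. Thus on $L\cdot A_{\kappa-1,s}$ the form $\psi$ is a nonzero multiple of the evaluation at $(p,a)$. Now consider
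$$f_j\,y_i^s\,v^{sd_i+\kappa-d_j}.$$
The exponent of $v$ is at least $\sigma-1-d_j$, which is nonnegative by (2.2). This polynomial lies both in $J$ and in $L\cdot A_{\kappa-1,s}$, so $f_j(p)=0$ for every $j$. Hence $X$ is singular at $p$, a contradiction.

It follows that $\psi$ factors through $R=\big(A/(J+LA)\big)_{\kappa,s}$. *We now show that $\dim R\le1$.* On $\Lambda$ we have the exact sequence of normal bundles
$$0\to N_{\Lambda/X}\to \mathcal N\to E|_\Lambda\to0,\qquad \mathcal N=\mathcal O_\Lambda(1)^{s+r}.$$
Since $\bigwedge^sN_{\Lambda/X}\otimes\mathcal O(\kappa)=\omega_\Lambda$, it yields an exact Koszul complex
$$0\to\omega_\Lambda\to C^0\to\dots\to C^s\to0,\qquad C^q=\textstyle\bigwedge^{s-q}\mathcal N\otimes\operatorname{Sym}^q(E|_\Lambda)\otimes\mathcal O(\kappa).$$
By construction $R$ is the cokernel of $H^0(C^{s-1})\to H^0(C^s)$. Each $C^q$ is a sum of line bundles, so $H^i(C^q)=0$ for $0<i<s$. The connecting homomorphisms therefore embed $R$ into $H^s(\Lambda,\omega_\Lambda)=\mathbf C$.

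The class $[\Lambda]$ is stationary along all of $B$, and its primitive part is nonzero. So it defines a nonzero linear form on $R$, and $\psi$ is a multiple of that form. The primitive part of $\gamma$ is thus a multiple of $\Lambda_0$. This proves the Lemma, and with it Proposition 2. ∎

We can now prove the Theorem under the hypothesis (2.2). Suppose that $\alpha\in CH^s(X)$ is homologous to $\Lambda$ and that $h\cdot\alpha\in\mathbf Q\,h^{s+1}$. The intersection number $\alpha\cdot\Lambda_0=\Lambda_0^2$ is nonzero.

The cycle $\alpha$ and the relation are defined over a finitely generated extension of $k$. Specialize them to a finite extension of $k$, then take the trace. We get a class $\alpha'\in CH^s(X_k)$ with
$$h\cdot\alpha'\in\mathbf Q\,h^{s+1}\qquad\text{and}\qquad\alpha'\cdot\Lambda_0\ne0.$$
By (2.1), $\alpha'$ is a combination of $h^s$ and $[\Lambda]$, and the coefficient of $[\Lambda]$ is nonzero. Hence $h\cdot[\Lambda]\in\mathbf Q\,h^{s+1}$ in $CH(X_k)$. This relation spreads out over a nonempty open subset of $U$, which contradicts Proposition 2.

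**The three exceptions.** Suppose that $X$ has degree $(e)$ or $(2,e)$. Then it is a divisor of class $eh$ in a projective space or in a smooth quadric of odd dimension. The rational Chow ring of this ambient variety is generated by $h$. The class $eh\cdot[\Lambda]$ is the restriction to $X$ of the class of $\Lambda$ in the ambient variety, so it is proportional to $h^{s+1}$.

Suppose now that $X$ has degree $(2,2,2)$. For $t\in\mathbf P^2$ let $Q_t\subset\mathbf P^{2s+3}$ be the quadric $\sum t_if_i=0$. Its singular locus does not meet $X$. A hat will denote the vector space underlying a linear space.

Taking orthogonals with respect to $Q_t$, the spaces $\hat\Lambda^{\perp}/\hat\Lambda$ form a rank $2$ bundle
$$\mathcal G=\ker\big((\mathbf C^{2s+4}/\hat\Lambda)\otimes\mathcal O\to\hat\Lambda^*\otimes\mathcal O(1)\big)$$
on $\mathbf P^2$, of degree $-(s+1)$. The quadric $Q_t$ has corank $\ge2$ only if the induced form on $\mathcal G_t$ vanishes. This imposes three conditions on a quadric containing $\Lambda$, so it does not happen in our general net.

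The pairs $z=(t,\Pi_z)$, where $\Pi_z$ is an $(s+1)$-plane with $\Lambda\subset\Pi_z\subset Q_t$, correspond to the isotropic lines of $\mathcal G$. They form a surface $S\subset\mathbf P(\mathcal G)$ of class $2\zeta+\tau$. Here $\tau$ is the pull-back of the class of a line, and $\hat\Pi/\hat\Lambda=\mathcal O(-\zeta)$.

The variety $X$ is cut out in $Q_t$ by two quadrics. Let $\Phi(z)\in CH^{s+1}(X)$ be the Gysin pull-back of $[\Pi_z]$ from $Q_t$ to $X$. This construction can be carried out in the family over $S$, so it defines a homomorphism
$$\Phi:CH_0(S)\longrightarrow CH^{s+1}(X).$$
If $Q_t$ is singular, the complement of its vertex is a line bundle over a smooth quadric of odd dimension, and so $\Phi(z)\in\mathbf Q\,h^{s+1}$. The class $\tau$ is proportional to the pull-back of the discriminant curve. Therefore
$$\Phi(\tau\zeta)\in\mathbf Q\,h^{s+1}.\tag{2.8}$$

Let $C\subset S$ be the curve lying over the line $t_3=0$. On $C$ we have $\deg\tau=2$ and $\deg\zeta=(2\zeta+\tau)\tau\zeta=2s+3$. The variety $Y=\{f_1=f_2=0\}$ is smooth of dimension $2s+1$, so it contains no $(s+1)$-plane by the Lefschetz theorem.

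Over $C$, the restriction of $(f_1,f_2)$ to $\hat\Pi$ is a quadratic form with values in $\mathcal O(-\tau)$. It is the product of the projection $\hat\Pi\to\mathcal O(-\zeta)$ and of a surjective linear form $\hat\Pi\to\mathcal O(\zeta-\tau)$. Hence
$$[\Pi_z\cap Y]=[\Lambda]+[\Lambda_z],$$
where the spaces $\hat\Lambda_z$ form a bundle on $C$ of degree $\deg(\tau-2\zeta)=-(4s+4)$.

Let $P\to C$ be the corresponding $\mathbf P^s$-bundle, and $\rho:P\to Y$ the natural map. The class $h-\zeta$ on $P$ is supported on $\rho^{-1}(\Lambda)$, and $(h-\zeta)h^s=(4s+4)-(2s+3)$. Therefore $\rho_*(h-\zeta)=(2s+1)[\Lambda]$. Writing $\zeta|_C=\sum n_z\,z$, we obtain in $CH_s(Y)$
$$h\cdot\rho_*[P]=(2s+1)[\Lambda]+\sum n_z[\Lambda_z]=\sum n_z[\Pi_z\cap Y]-2[\Lambda].$$
The cycle $\rho_*[P]$ is defined over $k$ and has dimension $s+1$. It is therefore a multiple of $h^s$, by the argument of (2.1) applied to $Y$. Restricting the last equality to $X$ gives $\Phi(\tau\zeta)-4\,h\cdot[\Lambda]\in\mathbf Q\,h^{s+1}$. Together with (2.8), this completes the proof of the Theorem. ∎

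*Remarks.* — 1) The varieties of the Theorem are special in moduli, whereas [M] deals with general ones. However, identities between correspondences specialize. So when (2.2) holds and $n\ge4$ is even, the general complete intersection satisfies no such identity which would force $h\cdot CH^s\subset\mathbf Q\,h^{s+1}$ on its smooth specializations. This restricts the possible scope of the decompositions of diagonals considered in [M] and [X].

2) The class $h^r\cdot[\Lambda]$ is always proportional to a power of $h$. The Theorem says nothing about the intermediate products $h^j\cdot[\Lambda]$ with $1<j<r$.

## 3. Application I: the splitting principle

Beauville [B] asked for which varieties the conjectural Bloch–Beilinson filtration comes from a second grading of the Chow ring. The first step of this filtration is the ideal of homologically trivial cycles. So the degree $0$ part of such a grading is a subring of $CH(X)$ which maps isomorphically onto the ring $H_{\rm alg}(X)$ of algebraic cohomology classes. The existence of this subring can be tested without assuming any conjecture.

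The obstruction studied in [B] comes from products of divisors, and it vanishes when the Picard number is $1$. The Theorem provides another one.

**Proposition 3.** — *Let $X$ be as in the Theorem, of degree different from $(e)$, $(2,e)$ and $(2,2,2)$. The cycle map $CH(X)\to H_{\rm alg}(X)$ has no section as a homomorphism of graded rings.*

A section must send $h$ to $h$, since the cycle map is injective on $CH^1(X)$. It sends $[\Lambda]$ to a cycle $\alpha$ homologous to $\Lambda$. The relation $h\cdot[\Lambda]=\frac1dh^{s+1}$ holds in cohomology, so we would have $h\cdot\alpha=\frac1dh^{s+1}$ in $CH(X)$. The Theorem excludes this. ∎

Taking the degrees $(3,3)$ and $(3,n)$ we get:

**Corollary.** — *In every even dimension $n\ge4$ there are smooth Fano complete intersections, and smooth Calabi–Yau complete intersections, for which the splitting principle fails.*

**Example.** — Let $X$ be a very general fourfold containing a plane $\Lambda$. The class $h\cdot[\Lambda]$ is that of a line $\ell\subset\Lambda$. The $1$-cycle $d\,\ell-h^3$ is homologically trivial, and its Abel–Jacobi invariant vanishes because $H^5(X)=0$. It nevertheless has infinite order modulo rational equivalence on the Fano fourfolds of degree
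$$(3,3),\quad(2,2,3),\quad(2,2,2,2),$$
and on the Calabi–Yau fourfolds of degree
$$(3,4),\quad(2,2,4),\quad(2,3,3),\quad(2,2,2,3),\quad(2,2,2,2,2).$$
On the other Fano or Calabi–Yau complete intersection fourfolds it is torsion.

## 4. Application II: homologically trivial cycles

The cycle $\Lambda_0$ is not homologous to zero, but it becomes so on a complete intersection of smaller dimension. Proposition 2 is a statement about cohomology, so we can carry it over to such a subvariety by Nori's connectivity theorem ([N], Theorem 4):

(4.1) *Let $X\subset\mathbf P$ be smooth of dimension $m+c$, and let $\Sigma=|\mathcal O_X(e)|^c$. Let $\mathcal Y\subset X\times\Sigma$ be the universal intersection of $c$ hypersurfaces of degree $e$. If $e$ is large enough, then for every smooth morphism $T\to\Sigma$ one has $H^i(X\times T,\mathcal Y_T)=0$ for $i\le2m$.*

**Proposition 4.** — *Let $m$ and $s$ be integers with $\frac m2<s<m$. There exist a smooth complete intersection $Y$ of dimension $m$ and a homologically trivial class $\alpha\in CH^s(Y)$ such that $h\cdot\alpha\ne0$ in $CH^{s+1}(Y)$.*

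The inequalities force $s\ge2$. Take the family $\mathcal X_U\to U$ of §2, in dimension $2s$ and degree $(3,3)$, and put $c=2s-m$. The set $U$ is not a countable union of proper subvarieties. So we can choose $e$ such that (4.1) holds for $X_b$ for all $b$ in a Zariski dense subset $U_e\subset U$.

Let $G$ be the vector space of $c$-tuples of forms of degree $e$ on $\mathbf P$. Choose $(f,g)\in U\times G$ with coordinates algebraically independent over $\mathbf Q$. Let $Y$ be the zero locus of $(f,g)$, and put $\alpha=\Lambda_0|_Y$. Since $2s>m$, the group $H^{2s}(Y)$ is spanned by $h^s$. The cycle $\alpha$ has degree zero, so it is homologically trivial.

Suppose that $h\cdot\alpha=0$. Then the class
$$\xi=h\cdot[U\times\Lambda]-\tfrac19\,h^{s+1}$$
vanishes on the family $\mathcal Y_T$ of these complete intersections over a nonempty open subset $T\subset U\times G$. We may assume that all its fibres are smooth of dimension $m$.

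Over a nonempty open subset $U'\subset U$, the pair $(\mathcal X_T,\mathcal Y_T)$ is a topologically locally trivial fibration [Ve]. Replace $T$ by its part lying over $U'$. The fibre at $b\in U'$ is the pair $(X_b\times T_b,\mathcal Y_{T_b})$, and $T_b$ maps smoothly to $|\mathcal O_{X_b}(e)|^c$. Taking $b\in U'\cap U_e$, we see from (4.1) that the cohomology of the fibres vanishes in degrees $\le2m$. By the Leray spectral sequence,
$$H^i(\mathcal X_T,\mathcal Y_T)=0\qquad\text{for }i\le2m.$$
Since $2s+2\le2m$, the class $\xi$ vanishes on $\mathcal X_T$. Restrict it to a nonempty slice $T\cap(U\times\{g_0\})$. We find that $\xi$ vanishes over a nonempty open subset of $U$, contrary to Proposition 2. ∎

The range of $s$ is the largest that one can hope for. For $s=m$ the product vanishes for dimension reasons. For $s\le\frac m2$ the Bloch–Beilinson conjectures predict that $CH^s(Y)$ contains no nonzero homologically trivial class.

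**Example.** — For $m=3$ and $s=2$ we get a threefold $Y\subset\mathbf P^6$ of degree $(3,3,e)$ containing a plane curve $\Gamma$ of degree $e$. The $1$-cycle $9\Gamma-h^2$ is homologically trivial. For a suitable large $e$ and very general such $Y$, its intersection with a hyperplane has infinite order modulo rational equivalence.

## REFERENCES

[B] A. Beauville: *On the splitting of the Bloch–Beilinson filtration.* Algebraic cycles and motives, vol. 2, 38–53; London Math. Soc. Lecture Note Ser. **344** (2007).

[B-V] A. Beauville, C. Voisin: *On the Chow ring of a K3 surface.* J. Algebraic Geom. **13**, 417–426 (2004).

[De] P. Deligne: *Théorie de Hodge* II, III. Publ. Math. IHÉS **40**, 5–57 (1971); **44**, 5–77 (1974).

[Di] H. A. Diaz: *The Chow ring of a cubic hypersurface.* arXiv:1807.08162.

[F] L. Fu: *Decomposition of small diagonals and Chow rings of hypersurfaces and Calabi–Yau complete intersections.* Adv. Math. **244**, 894–924 (2013).

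[F-L-V] L. Fu, R. Laterveer, C. Vial: *The generalized Franchetta conjecture for some hyper-Kähler varieties.* J. Math. Pures Appl. **130**, 1–35 (2019).

[Ful] W. Fulton: *Intersection theory.* Second edition, Springer-Verlag (1998).

[G] M. Green: *A new proof of the explicit Noether–Lefschetz theorem.* J. Differential Geom. **27**, 155–159 (1988).

[G-G] M. Green, P. Griffiths: *An interesting 0-cycle.* Duke Math. J. **119**, 261–313 (2003).

[J] U. Jannsen: *Mixed motives and algebraic K-theory.* Lecture Notes in Math. **1400**, Springer-Verlag (1990).

[K] K. Konno: *On the variational Torelli problem for complete intersections.* Compositio Math. **78**, 271–296 (1991).

[M] R. Mboro: *A remark on the product by the hyperplane class in the Chow ring of some complete intersections.* arXiv:2310.03905.

[N] M. Nori: *Algebraic cycles and Hodge theoretic connectivity.* Invent. Math. **111**, 349–373 (1993).

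[O] K. O'Grady: *Decomposable cycles and Noether–Lefschetz loci.* Doc. Math. **21**, 661–687 (2016).

[T] T. Terasoma: *Infinitesimal variation of Hodge structures and the weak global Torelli theorem for complete intersections.* Ann. of Math. **132**, 213–235 (1990).

[V] C. Voisin: *Chow rings and decomposition theorems for families of K3 surfaces and Calabi–Yau hypersurfaces.* Geom. Topol. **16**, 433–473 (2012).

[Ve] J.-L. Verdier: *Stratifications de Whitney et théorème de Bertini–Sard.* Invent. Math. **36**, 295–312 (1976).

[X] Z. Xu: *Motivic multiplicativity of complete intersections.* arXiv:2511.01362.
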